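\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\less}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pr}{\partial}
\newcommand{\til}{\tilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[On the stable manifold of the critical wave equation]{On the stable manifold of the focusing critical wave equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krieger and Schlag constructed a hypersurface of radial data for
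\[ \pr_{tt}\psi-\Delta\psi-\psi^5=0 \]
in $\R^3$ whose solutions split into a static solution and radiation that decays like $t^{-1}$ and scatters. We give a short, self-contained proof of their theorem. A Volterra transformation reduces the linearized flow to d'Alembert's formula and one scalar renewal equation. The theorem then follows from one contraction in a weighted supremum norm, without modulation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns real radial solutions of
\begin{equation}\label{eq:weq}
\Box\psi-\psi^5=\pr_{tt}\psi-\Delta\psi-\psi^5=0,\qquad x\in\R^3,\quad t\ge0,
\end{equation}
that stay close to the Aubin--Talenti family of static solutions
\[ \phi(r,a)=(3a)^{\frac14}(1+ar^2)^{-\frac12},\qquad r=|x|,\quad a>0. \]
Write $\phi=\phi(\cdot,1)$ and $\la r\ra=(1+r^2)^{\frac12}$. The linearization at $\phi$ is $H=-\Delta+V$, where $V=-5\phi^4=-15\la r\ra^{-4}$. Multiplication by $r$ turns the radial part of $H$ into
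\[ L=-\pr_{rr}+V \]
on $(0,\infty)$, with a Dirichlet condition at $r=0$. Differentiating the static equation in $a$ shows that
\[ y(r):=2r\,\pr_a\phi(r,1)=\tfrac12\,3^{\frac14}\,r(1-r^2)\la r\ra^{-3} \]
solves $Ly=0$. Since $y(0)=0$ and $y$ has a nonzero limit at infinity, zero is a resonance. Sturm's oscillation theorem \cite{Sim} says that the number of negative eigenvalues of $L$ equals the number of zeros of $y$ in $(0,\infty)$, which is one. We denote this eigenvalue by $-k^2$, with $k>0$, and the positive normalized eigenfunction of $H$ by $g_0$.

We prove the following theorem of Krieger and Schlag \cite[Theorem~1]{KS}. Throughout, $\psi[t]=(\psi,\pr_t\psi)(\cdot,t)$, and implicit constants depend at most on $R$.

\begin{theorem}\label{thm:main}
For $R>1$, let $X_R$ be the space of pairs $f=(f_1,f_2)\in H^3_{\rm rad}(\R^3)\times H^2_{\rm rad}(\R^3)$ supported in $B(0,R)$. Let $B_\delta(0)$ be the ball of radius $\delta$ in the hyperplane
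\[ \Sigma_0=\{f\in X_R\:|\:\la kf_1+f_2,g_0\ra=0\}. \]
If $\delta>0$ is small enough in terms of $R$, there is a function $h:B_\delta(0)\to\R$ with
\begin{equation}\label{eq:h}
|h(f)|\less\|f\|_{X_R}^2,\qquad |h(f)-h(\til f)|\less\delta\|f-\til f\|_{X_R},
\end{equation}
such that for each $f\in B_\delta(0)$ the data
\begin{equation}\label{eq:data}
\psi[0]=\big(\phi+f_1+h(f)g_0,\;f_2\big)
\end{equation}
generate a unique\footnote{Uniqueness holds among all solutions that are bounded on each slab $\R^3\times[0,t_0]$.} global solution of \eqref{eq:weq}. It satisfies
\begin{equation}\label{eq:decay}
\psi=\phi(\cdot,a_\infty)+v,\qquad |a_\infty-1|\less\delta,\qquad |v(x,t)|\less\delta\la t+|x|\ra^{-1}.
\end{equation}
Moreover, there is a solution of $\Box\til v=0$ with $\til v[0]\in\dot H^1\times L^2$ for which
\begin{equation}\label{eq:scat}
\|v[t]-\til v[t]\|_{\dot H^1\times L^2}\less\delta\la t\ra^{-1}.
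\end{equation}
\end{theorem}

This is slightly more than is stated in \cite{KS}, where the bound on $v$ is $\delta\la t\ra^{-1}$ and the convergence in \eqref{eq:scat} has no rate.

The proof in \cite{KS} writes $\psi=\phi(\cdot,a(t))+u$ and couples the equation for $u$ to an ODE for $a(t)$. It propagates five bounds and contracts in a weaker metric. Its linear input consists of dispersive estimates for the sine and cosine evolutions of $H$, for their gradients, and for their dependence on $a$, all obtained from Born series and resolvent expansions at zero energy. Beceanu \cite{Bec} gave a second construction, based on modulation and on reverse Strichartz estimates for resonant operators. It allows rougher data that are merely even, and it controls the radiation in time-integrated norms rather than by a rate. A Fourier-analytic approach is the subject of Graf's thesis \cite{Graf}. Krieger, Nakanishi and Schlag showed that the hypersurface \eqref{eq:data} separates blow-up from scattering to zero \cite{KNS1}, and they built a center-stable manifold in the energy space \cite{KNS2}, on which the scale need not converge. We use no result from these works.

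Two observations shorten the proof. The first is that the scale need not depend on time. We rescale the solution so that its limit is $\phi$. The unknown $a_\infty$ then appears only in the initial data, on the same footing as $h$, and only one linearized operator occurs. The second is that Marchenko's transformation operator removes $V$ from the half-line wave equation, at the price of a nonlocal boundary condition. This condition is a scalar convolution equation for the outgoing wave, and its symbol has exactly two zeros in the closed right half-plane. They produce one constant mode and one growing mode, which the two parameters in the data cancel. The second observation relies on radial symmetry, so we do not recover the non-radial results of \cite{Bec,KNS2}.

Several ingredients are borrowed. Linearizing at the limiting soliton, and using the scale and $h$ to remove the resonant and the unstable mode, are ideas of \cite{KS}. Placing a symmetry parameter in the data instead of modulating it is familiar from self-similar blow-up; see Donninger and Sch\"orkhuber \cite{DS}. Weighted supremum norms for semi-linear waves go back to John \cite{John}. Lemmas~\ref{lem:T} and~\ref{lem:jost} are classical scattering theory \cite{Mar,DT}. Dividing out a threshold zero by integrating the transformation kernel, and then inverting in a convolution algebra, is a device used for linear dispersive estimates on the line in \cite{EKMT,EHT}. Lemma~\ref{lem:renewal} belongs to the Paley--Wiener theory of Volterra equations \cite{GLS}. We prove all three lemmas in full. Beyond basic analysis and the solution formulas for the free wave equation, we quote only Sturm's theorem and the $L^2$ Paley--Wiener theorem.

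Section~\ref{sec:lin} sets up the equations and states the one linear estimate that we need. Section~\ref{sec:fp} deduces Theorem~\ref{thm:main} from it, and Section~\ref{sec:pointwise} proves it.

\section{The linearized problem on the half-line}
\label{sec:lin}

Let $\Omega=\{(r,t)\:|\:r,t\ge0\}$ and $g=rg_0$. The functions $g,g',g''$ decay exponentially (see Lemma~\ref{lem:jost}). By a solution of
\begin{equation}\label{eq:lin}
\pr_{tt}u+Lu=F,\qquad u(0,t)=0,
\end{equation}
with $F\in C(\Omega)$, we mean a function $u\in C^1(\Omega)$ that vanishes at $r=0$ and satisfies the equation in the interior in the sense of distributions. Then $v=u/r$ is continuous and $|\nabla_{x,t}v|\less r^{-1}$ locally. Cutting off $\{r<\eps\}$ therefore changes the weak formulation by $O(\eps)$, so that $\pr_{tt}v+Hv=F/r$ holds on all of $\R^3$.

Equation \eqref{eq:weq} is invariant under the scaling $\psi^\sigma(x,t)=e^{\sigma/2}\psi(e^\sigma x,e^\sigma t)$, which sends $\phi(\cdot,a)$ to $\phi(\cdot,e^{2\sigma}a)$. On half-line data $d=(d_1,d_2)=r\psi[0]$ it acts by
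\[ d^\sigma(r)=\big(e^{-\sigma/2}d_1(e^\sigma r),\;e^{\sigma/2}d_2(e^\sigma r)\big). \]
We have $\pr_\sigma d^\sigma=(\Lambda d)^\sigma$, where $\Lambda d=(rd_1'-\frac12d_1,\;rd_2'+\frac12d_2)$. The data $\Phi=(r\phi,0)$ of the static solution satisfy $\Lambda\Phi=(y,0)$.

Given $f$, we look for two numbers $\sigma,h$ and a decaying function $u/r$ such that
\[ \psi^\sigma=\phi+u/r. \]
Equation \eqref{eq:weq} becomes \eqref{eq:lin} with
\begin{equation}\label{eq:N}
F=N(u):=r\,(10\phi^3v^2+10\phi^2v^3+5\phi v^4+v^5),\qquad v=u/r.
\end{equation}
With $d=rf+(hg,0)$, condition \eqref{eq:data} becomes $u[0]=(\Phi+d)^\sigma-\Phi$. We separate the part that is linear in $(\sigma,h,f)$:
\begin{align}
u[0]&=rf+Q(\sigma,h,f)+(\sigma y+hg,0),\label{eq:udata}\\
Q(\sigma,h,f)&:=(\Phi^\sigma-\Phi-\sigma\Lambda\Phi)+(d^\sigma-d).\label{eq:Q}
\end{align}

\begin{defi}
The Banach spaces $\calD$, $Y$ and $Z$ consist, respectively, of the pairs $d\in C^1([0,\infty))\times C([0,\infty))$ with $d_1(0)=d_2(0)=0$, the functions $u\in r\,C(\Omega)$, and the functions $F\in C(\Omega)$, for which the following norms are finite:
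\begin{gather*}
\|d\|_\calD=\sup_{r\ge0}\,\la r\ra^2\big(|d_1'|+|d_2|\big),\\
\|u\|_Y=\sup_\Omega\,\la t+r\ra\,|u/r|,\qquad
\|F\|_Z=\sup_\Omega\,\la r\ra^2\la t+r\ra^2|F|.
\end{gather*}
\end{defi}

The linear estimate says that any data lead to a decaying solution once they are corrected in the directions $y$ and $g$.

\begin{prop}\label{prop:lin}
There is a bounded linear map
\[ \calS:\calD\times Z\to Y\times\R^2,\qquad (d,F)\mapsto(u,\sigma,h), \]
with the following properties.
\begin{enumerate}
\item[(i)] $u$ solves \eqref{eq:lin} with $u[0]=d+(\sigma y+hg,0)$.
\item[(ii)] If $F=0$ and $\int_0^\infty(kd_1+d_2)g\,dr=0$, then $h=0$.
\item[(iii)] There is a free wave $\til v$ on $\R^3$ with $\til v[0]\in\dot H^1\times L^2$ and
\[ \|(u/r-\til v)[t]\|_{\dot H^1\times L^2}\less\la t\ra^{-1}\big(\|d\|_\calD+\|F\|_Z\big). \]
\end{enumerate}
\end{prop}

By (i), equations \eqref{eq:lin}--\eqref{eq:udata} hold as soon as $\xi=(u,\sigma,h)\in Y\times\R^2$ satisfies
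\begin{equation}\label{eq:fp}
\xi=\calS(rf,0)+\calE(\xi,f),\qquad\text{where}\quad \calE(\xi,f):=\calS\big(Q(\sigma,h,f),N(u)\big).
\end{equation}

\section{The contraction scheme}
\label{sec:fp}

In this section $\|f\|$ is the norm in $X_R$ and $\|\xi\|=\|u\|_Y+|\sigma|+|h|$.

\begin{prop}\label{prop:fp}
For small $\delta$ and $f\in B_\delta(0)$, equation \eqref{eq:fp} has a solution $\xi(f)=(u,\sigma,h)(f)$ such that $\xi(0)=0$ and
\[ \|\xi(f)-\xi(\til f)\|\less\|f-\til f\|,\qquad |h(f)-h(\til f)|\less\big(\|f\|+\|\til f\|\big)\|f-\til f\|. \]
\end{prop}

\begin{proof}
Clearly $\calE(0,0)=0$. We claim that if $\xi,\til\xi,f,\til f$ have norm at most $\eps\le1$, then
\begin{equation}\label{eq:lip}
\|\calE(\xi,f)-\calE(\til\xi,\til f)\|\less\eps\big(\|\xi-\til\xi\|+\|f-\til f\|\big).
\end{equation}
It suffices to prove the same bound for $N$ in $Z$ and for $Q$ in $\calD$. The functions $\phi$, $u/r$ and $\til u/r$ are $O(\la r\ra^{-1})$, so
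\[ |N(u)-N(\til u)|\less\la r\ra^{-2}\,\frac{|u|+|\til u|}{r}\,\frac{|u-\til u|}{r}\less\frac{\eps\,\|u-\til u\|_Y}{\la r\ra^{2}\la t+r\ra^{2}}. \]

We turn to $Q$. By the Fourier transform, the odd extensions of $rf_1$ and $rf_2$ lie in $H^3(\R)\subset C^2$ and $H^2(\R)\subset C^1$, with norms $\less\|f\|$. They are supported in $[-R,R]$, whence
\begin{equation}\label{eq:embed}
\|rf\|_\calD+\|\Lambda(rf)\|_\calD\less\|f\|.
\end{equation}
The pairs $(g,0)$ and $\Lambda(g,0)$ belong to $\calD$. So do $\Phi$, $\Lambda\Phi$ and $\Lambda^2\Phi$, because $(r\phi)'=3^{\frac14}\la r\ra^{-3}$. Scaling is uniformly bounded on $\calD$ for $|\sigma|\le1$, and integrating $\pr_\sigma d^\sigma=(\Lambda d)^\sigma$ gives
\[ \|d^\sigma-d^{\til\sigma}\|_\calD\less|\sigma-\til\sigma|\,\|\Lambda d\|_\calD \]
for $d\in C^2\times C^1$. Now apply this inequality to each bracket in
\begin{multline*}
Q(\sigma,h,f)-Q(\til\sigma,\til h,\til f)\\
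=\int_{\til\sigma}^\sigma\big[(\Lambda\Phi)^\tau-\Lambda\Phi\big]\,d\tau
+\big[(d-\til d)^\sigma-(d-\til d)\big]+\big[\til d^{\,\sigma}-\til d^{\,\til\sigma}\big],
\end{multline*}
where $d=rf+(hg,0)$ and $\til d=r\til f+(\til hg,0)$. This proves \eqref{eq:lip}.

Fix $\eps$ so small that the Lipschitz constant in \eqref{eq:lip} is at most $\frac12$. We have $\|\calS(rf,0)\|\less\|f\|$ by \eqref{eq:embed}. Hence, for $\delta\ll\eps$, the right-hand side of \eqref{eq:fp} is a contraction of the ball $\{\|\xi\|\le\eps\}$. Its fixed point satisfies $\xi(0)=0$ and
\[ \|\xi(f)-\xi(\til f)\|\le C\|f-\til f\|+\tfrac12\|\xi(f)-\xi(\til f)\|, \]
which is the first estimate. For $f\in\Sigma_0$ the last component of $\calS(rf,0)$ vanishes, by Proposition~\ref{prop:lin}(ii). Thus $h(f)$ is the last component of $\calE(\xi(f),f)$. The second estimate follows from \eqref{eq:lip}, now used with $\eps=C(\|f\|+\|\til f\|)$.
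\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(u,\sigma,h)=\xi(f)$. Proposition~\ref{prop:fp} gives \eqref{eq:h} and $\|\xi(f)\|\less\delta$. By Section~\ref{sec:lin},
\[ \psi:=(\phi+u/r)^{-\sigma}=\phi(\cdot,e^{-2\sigma})+(u/r)^{-\sigma} \]
solves \eqref{eq:weq} with data \eqref{eq:data}. Put $a_\infty=e^{-2\sigma}$ and $v=(u/r)^{-\sigma}$. Then \eqref{eq:decay} follows from $|\sigma|+\|u\|_Y\less\delta$. Since $\|rf+Q\|_\calD+\|N(u)\|_Z\less\delta$, and scaling preserves both free waves and the energy norm, Proposition~\ref{prop:lin}(iii) gives \eqref{eq:scat}.

Finally, let $\til\psi$ be another solution with the same data, bounded for $0\le t\le t_0$. Kirchhoff's formula yields
\[ \|(\psi-\til\psi)(\cdot,t)\|_\infty\le C\int_0^t(t-s)\,\|(\psi-\til\psi)(\cdot,s)\|_\infty\,ds,\qquad t\le t_0, \]
with $C$ depending on the two bounds. Gronwall's inequality gives $\til\psi=\psi$.
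\end{proof}

\begin{remark}
The space $X_R$ entered only through \eqref{eq:embed}. The theorem therefore holds, without compact support, for data with $rf\in C^2\times C^1$ that are small in the norm $\|rf\|_\calD+\|\Lambda(rf)\|_\calD$ and satisfy $\la kf_1+f_2,g_0\ra=0$.
\end{remark}

\section{Linear theory: reduction to a renewal equation}
\label{sec:pointwise}

It remains to prove Proposition~\ref{prop:lin}. For functions on $[0,\infty)$ we write
\[ \hat m(z)=\int_0^\infty e^{-zt}m(t)\,dt,\qquad (m*n)(t)=\int_0^tm(t-s)n(s)\,ds. \]
We denote by $C_b$ the bounded continuous functions on $[0,\infty)$, and we will use the elementary bound
\begin{equation}\label{eq:conv}
\int_\R\la t-s\ra^{-2}\la s\ra^{-2}\,ds\less\la t\ra^{-2}.
\end{equation}

\subsection{The transformation operator}

\begin{lemma}\label{lem:T}
There is a real $C^1$ kernel $K(r,\rho)$ on $\{0\le r\le\rho\}$, with $|K|+|\pr_rK|\less\la\rho\ra^{-3}$, such that the operator
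\[ TW(r)=W(r)+\int_r^\infty K(r,\rho)W(\rho)\,d\rho \]
satisfies
\begin{equation}\label{eq:inter}
LTW=-T(W'')\qquad\text{whenever } W,W',W''\in C_b.
\end{equation}
Furthermore, $T$ is invertible on $C_b$, and $|T^{-1}w(r)|\less\sup_{\rho\ge r}|w(\rho)|$.
\end{lemma}

\begin{proof}
We take $K(r,\rho)=A(r,\rho-r)$, where $A$ solves, for $r,s\ge0$,
\[ A(r,s)=\frac12\int_{r+\frac s2}^\infty V(\rho)\,d\rho+\frac12\int_0^s\int_{r+\frac{s-\tau}2}^\infty V(\rho)A(\rho,\tau)\,d\rho\,d\tau. \]
In the double integral we have $\rho\ge r$ and $\rho+\frac\tau2\ge r+\frac s2$, and for fixed $\rho$ the variable $\tau$ ranges over an interval of length at most $2\rho$. By induction, the $n$th term of the Neumann series is bounded by
\[ C\,\la r+\tfrac s2\ra^{-3}\,\frac1{n!}\Big(\int_r^\infty\rho\,|V(\rho)|\,d\rho\Big)^n. \]
So there is a continuous solution $A=O(\la r+s\ra^{-3})$. Differentiating the equation gives
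\begin{align*}
A_r(r,s)&=-\frac12V\big(r+\tfrac s2\big)-\frac12\int_0^s(VA)\big(r+\tfrac{s-\tau}2,\tau\big)\,d\tau,\\
A_s(r,s)&=\frac12A_r(r,s)+\frac12\int_r^\infty V(\rho)A(\rho,s)\,d\rho.
\end{align*}
Since $|V|+|V'|\less\la r\ra^{-4}$, these formulas show in turn that $A_r$, $A_s$, $A_{rr}$ and $A_{rs}$ are continuous and $O(\la r+s\ra^{-3})$. They also give
\[ A_{rr}-2A_{rs}=VA,\qquad -2A_r(r,0)=V(r). \]
Now differentiate $TW(r)=W(r)+\int_0^\infty A(r,s)W(r+s)\,ds$ twice, and integrate the cross term by parts in $s$:
\begin{align*}
(TW)''-T(W'')&=\int_0^\infty\big[A_{rr}W(r+s)+2A_rW'(r+s)\big]\,ds\\
&=-2A_r(r,0)W(r)+\int_0^\infty(A_{rr}-2A_{rs})W(r+s)\,ds=V\,TW.
\end{align*}
This is \eqref{eq:inter}. The last assertion follows by summing the bounds
\[ |(I-T)^nw(r)|\le\frac1{n!}\Big(C\int_r^\infty\la\rho\ra^{-3}\,d\rho\Big)^n\sup_{\rho\ge r}|w(\rho)|.\qedhere \]
\end{proof}

No boundary condition is imposed on $W$ in \eqref{eq:inter}. The bounds on $K$ also show that $TW-W$ is $C^1$ for every $W\in C_b$, with
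\begin{equation}\label{eq:T-I}
|(TW-W)(r)|+|(TW-W)'(r)|\less\la r\ra^{-3}|W(r)|+\int_r^\infty\la\rho\ra^{-3}|W(\rho)|\,d\rho.
\end{equation}

Put $\kappa(t)=K(0,t)=O(\la t\ra^{-3})$. For $\Re z\ge0$, the Jost solution and the Jost function are
\[ e_z=T(e^{-z\,\cdot}),\qquad J(z)=e_z(0)=1+\hat\kappa(z). \]
The function $J$ is holomorphic for $\Re z>0$ and $C^1$ up to the imaginary axis.

\begin{lemma}\label{lem:jost}
The zeros of $J$ in $\{\Re z\ge0\}$ are $0$ and $k$, and $J'$ vanishes at neither. The functions $e_0$ and $e_k$ are nonzero multiples of $y$ and $g$, respectively. Moreover, $g,g',g''=O(e^{-kr})$ and $\int_0^\infty yg\,dr=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:inter} and \eqref{eq:T-I}, we have $Le_z=-z^2e_z$ and, uniformly in $z$,
\[ e_z=e^{-zr}\big(1+O(\la r\ra^{-2})\big),\qquad e_z'=e^{-zr}\big(-z+O(\la r\ra^{-2})\big). \]
If $z=i\tau$ with $\tau\ne0$ real, the Wronskian $\Im(\overline{e_z}\,e_z')$ is constant and equals $-\tau$, so $e_z(0)\ne0$. If $\Re z>0$ and $J(z)=0$, then $-z^2\notin[0,\infty)$ is an eigenvalue of the self-adjoint operator $L$, so $z=k$.

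Now let $(w,\zeta)$ be $(g,k)$ or $(y,0)$. In both cases $Lw=-\zeta^2w$ and $w(0)=0\ne w'(0)$. Also $w$ and $w'$ are bounded, since $g\in H^2(0,\infty)$ and $y$ is explicit. Integrating $(w'e_z-we_z')'=(\zeta^2-z^2)we_z$ gives
\begin{equation}\label{eq:green}
w'(0)J(z)=(z-\zeta)\cdot(z+\zeta)\int_0^\infty we_z\,dr,\qquad z>0.
\end{equation}
For $w=g$ this shows that $J(k)=0$. Hence $e_k$ is a nonzero multiple of $g$, which gives the decay of $g,g',g''$ as well as $g'(0)J'(k)=2k\int ge_k\,dr\ne0$. For $w=y$ we use that $z\int ye_z\,dr\to y(\infty)\ne0$ as $z\downarrow0$. Thus $J(0)=0\ne J'(0)$, and $e_0$ is a nonzero multiple of $y$. Finally, \eqref{eq:green} with $w=y$ and $z=k$ gives $\int yg\,dr=0$.
\end{proof}

\subsection{The renewal equation}

If $p$ vanishes on $(-\infty,0]$, then the image under $T$ of the outgoing wave $p(t-r)$ has the boundary value $p+\kappa*p$ at $r=0$. The next lemma lets us prescribe this value.

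\begin{lemma}\label{lem:renewal}
Let $b\in C^1([0,\infty))$ be real, with $b(0)=b'(0)=0$ and $|b|+|b'|\less\la t\ra^{-2}$. Then there are a real function $p\in C^1(\R)$ vanishing on $(-\infty,0]$ and a real number $\beta=O(1)$, both linear in $b$, such that $p+\kappa*p=b$ on $[0,\infty)$ and
\begin{equation}\label{eq:p}
|p'(t)-k\beta e^{kt}|\less\la t\ra^{-2}\qquad\text{for all }t\in\R.
\end{equation}
\end{lemma}

\begin{proof}
We have to divide $\hat b$ by $J$, and we begin by removing the zeros of $J$. For $\zeta\in\{0,k\}$ let
\[ \kappa_\zeta(t)=\int_t^\infty e^{-\zeta(s-t)}\kappa(s)\,ds=O(\la t\ra^{-2}). \]
Since $J(\zeta)=0$, Fubini's theorem gives $\hat\kappa_\zeta(z)=-J(z)/(z-\zeta)$. Set
\[ M(z)=\frac{(z+k)^2}{z(z-k)}=1-\frac kz+\frac{4k}{z-k},\qquad m=\kappa+k\kappa_0-4k\kappa_k. \]
Then $MJ=1+\hat m$ and $m=O(\la t\ra^{-2})$. The continuous function $1+\hat m$ has no zeros in $\{\Re z\ge0\}$ by Lemma~\ref{lem:jost}, and it tends to $1$ at infinity by the Riemann--Lebesgue lemma. Hence $(1+\hat m)^{-1}$ is bounded there.

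We claim that $(1+\hat m)^{-1}=1+\hat\mu$ with $\mu=O(\la t\ra^{-2})$. By the theorems of Plancherel and Paley--Wiener \cite[Theorem~19.2]{Rud}, a holomorphic function on $\{\Re z>0\}$ is the Laplace transform of an element of $L^2(0,\infty)$ if and only if its $L^2$ norms on vertical lines are bounded. This class is stable under multiplication by bounded holomorphic functions. As $m,tm\in L^2$, it contains both
\[ \hat\mu:=-\frac{\hat m}{1+\hat m}\qquad\text{and}\qquad -\hat\mu'=-\frac{\widehat{tm}}{(1+\hat m)^2}. \]
Therefore $\mu,t\mu\in L^2$, and in particular $\mu\in L^1$. Like $m$, the function $\mu$ is real. The identity $\mu+m+m*\mu=0$ shows that $\mu$ is bounded, and that $I+\mu\,*$ inverts $I+m\,*$ on locally bounded functions. Multiplying this identity by $t^2$, we find
\[ (I+m\,*)(t^2\mu)=-t^2m-(t^2m)*\mu-2\,(tm)*(t\mu). \]
The three terms on the right lie in $L^\infty$, $L^\infty*L^1$ and $L^2*L^2$, so they are bounded. Applying $I+\mu\,*$ shows that $t^2\mu$ is bounded, as claimed.

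Let $c=b+\mu*b$. Then $c'=b'+\mu*b'$ and $c(0)=c'(0)=0$, while $|c|+|c'|\less\la t\ra^{-2}$ by \eqref{eq:conv}. For $t\ge0$ define
\[ p(t)=c(t)-k\int_0^tc(s)\,ds+4k\int_0^te^{k(t-s)}c(s)\,ds,\qquad \beta=4k\,\hat c(k). \]
For $\Re z>k$ we have $\hat p=M\hat c=\hat b/J$, so $p+\kappa*p=b$. Since $p(0)=p'(0)=0$, the extension of $p$ by zero is $C^1$. The bound \eqref{eq:p} is clear for $t<0$, and for $t\ge0$ it follows from
\[ p'(t)-k\beta e^{kt}=c'(t)+3k\,c(t)-4k^2\int_t^\infty e^{-k(s-t)}c(s)\,ds.\qedhere \]
\end{proof}

\subsection{The wave evolution}

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
Each step below is linear in $(d,F)$, so we may assume that $\|d\|_\calD+\|F\|_Z\le1$. The operator $T$ acts in the variable $r$, and $\pr$ stands for $(\pr_r,\pr_t)$.

\medskip\noindent{\em Step 1: the free problem.}
Let $D_j=T^{-1}d_j$ and $G=T^{-1}F$. By Lemma~\ref{lem:T}, we have $|D_1|\less1$, $|D_2|\less\la r\ra^{-2}$ and $\|G\|_Z\less1$. By \eqref{eq:T-I}, the function $D_1=d_1-(TD_1-D_1)$ is $C^1$ and $|D_1'|\less\la r\ra^{-2}$. Extend $D_1'$, $D_2$ and $G$ to $r<0$ as even functions. D'Alembert's formula on the line then provides a $C^1$ solution of
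\[ (\pr_{tt}-\pr_{rr})W=G,\qquad W[0]=(D_1,D_2), \]
and
\begin{equation}\label{eq:dal}
(\pr_t\pm\pr_r)W(r,t)=(D_2\pm D_1')(r\pm t)+\int_0^tG\big(r\pm(t-s),s\big)\,ds.
\end{equation}
Since $s+|r\pm(t-s)|\ge|t\pm r|$, the integrand is $O\big(\la t\pm r\ra^{-2}\la r\pm(t-s)\ra^{-2}\big)$. Hence
\begin{equation}\label{eq:null}
|(\pr_t\pm\pr_r)W|\less\la t\pm r\ra^{-2}.
\end{equation}
In particular, $|\pr W|\less\la t-r\ra^{-2}$ and $|W|\less1$ on $\Omega$.

\medskip\noindent{\em Step 2: the boundary condition.}
Let $b(t)=-(TW)(0,t)$, so that $b(0)=-d_1(0)=0$ and $b'(0)=-d_2(0)=0$. The resonance $J(0)=0$ means that $\kappa_0(0)=-1$. An integration by parts therefore gives the first of the formulas
\begin{align*}
b(t)&=-\int_0^\infty\kappa_0(\rho)\,\pr_rW(\rho,t)\,d\rho,\\
b'(t)&=-\pr_tW(0,t)-\int_0^\infty\kappa(\rho)\,\pr_tW(\rho,t)\,d\rho.
\end{align*}
By \eqref{eq:conv}, $|b|+|b'|\less\la t\ra^{-2}$. Take $p$ and $\beta$ from Lemma~\ref{lem:renewal}, and define on $\Omega$
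\begin{align*}
U&=W+p(t-r)-2\beta\cosh(kt)\,e^{-kr}-\alpha\\
&=W+\big[p(t-r)-\beta e^{k(t-r)}\big]-\beta e^{-k(t+r)}-\alpha,
\end{align*}
where $\alpha$ is a constant. The second line and \eqref{eq:p} show that $U$ also satisfies \eqref{eq:null} on $\Omega$. Thus $U(0,t)$ converges as $t\to\infty$. We choose $\alpha$ so that the limit is zero; then $\alpha=O(1)$.

Set $u=TU$. Since $U$ and $\pr U$ are bounded and continuous, $u\in C^1(\Omega)$. We have $(\pr_{tt}-\pr_{rr})U=G$. Applying \eqref{eq:inter} to mollifications of $U$ and passing to the limit, we obtain $\pr_{tt}u+Lu=TG=F$. The first expression for $U$ gives
\begin{align*}
u(0,t)&=-b+p+\kappa*p-2\beta\cosh(kt)J(k)-\alpha J(0)=0,\\
u[0]&=d-(\alpha e_0+2\beta e_k,\,0).
\end{align*}
By Lemma~\ref{lem:jost}, the relations $\sigma y=-\alpha e_0$ and $hg=-2\beta e_k$ define numbers $\sigma,h=O(1)$. This proves (i).

\medskip\noindent{\em Step 3: decay.}
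We know that $|\pr U|\less\la t-r\ra^{-2}$, so the choice of $\alpha$ gives $|U(0,t)|\less\la t\ra^{-1}$. Integrating in $r$, we get $|U|\less\la t\ra^{-1}$ for $r\le t/2$, and $|U|\less1$ everywhere. Consequently
\[ |U|+|\pr U|\less\la r\ra\la t+r\ra^{-1}. \]
Now \eqref{eq:T-I}, applied to $U$ and to $\pr_tU$, yields
\begin{equation}\label{eq:u-U}
|u-U|+|\pr(u-U)|\less\la r\ra^{-1}\la t+r\ra^{-1}.
\end{equation}
Hence $|u|+|\pr_ru|\less\la r\ra\la t+r\ra^{-1}$. Using the bound on $u$ for $r\ge1$, and the formula $u/r=\int_0^1(\pr_ru)(\theta r,t)\,d\theta$ for $r\le1$, we conclude that $u\in Y$ and $\|u\|_Y\less1$. So $\calS$ is bounded.

\medskip\noindent{\em Step 4: the unstable mode.}
Suppose that $F=0$, and let $n(t)=\int_0^\infty u(r,t)g(r)\,dr$. Since $u$ and $g$ vanish at $r=0$, testing the equation against $g$ gives $n''=k^2n$. By Step~3, $n$ is bounded, so it is a multiple of $e^{-kt}$. As $\int yg\,dr=0$, it follows that
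\[ 0=kn(0)+n'(0)=\int_0^\infty(kd_1+d_2)g\,dr+kh\int_0^\infty g^2\,dr. \]
This proves (ii).

\medskip\noindent{\em Step 5: scattering.}
By \eqref{eq:dal} and the definition of $U$, the derivative of $(\pr_t-\pr_r)U$ along each ray $t-r=\tau$ equals $G$. So $(\pr_t-\pr_r)U$ has a limit $q(\tau)$ along the ray, and
\[ |(\pr_t-\pr_r)U(r,t)-q(t-r)|\le\int_0^\infty|G(r+s,t+s)|\,ds\less\la t+r\ra^{-2}. \]
Thus $q$ is continuous, and $|q(\tau)|\less\la\tau\ra^{-2}$ by \eqref{eq:null} for $U$. Define
\[ \til u(r,t)=-\frac12\int_{t-r}^{t+r}q(\tau)\,d\tau. \]
Then $\til v=\til u/r$ is a radial free wave on $\R^3$, and
\[ (\pr_t-\pr_r)\til u=q(t-r),\qquad(\pr_t+\pr_r)\til u=-q(t+r). \]
Hence $|\pr(U-\til u)|\less\la t+r\ra^{-2}$. Together with \eqref{eq:u-U}, this gives
\[ \|\pr(u-\til u)(\cdot,t)\|_{L^2(0,\infty)}\less\la t\ra^{-1}. \]
For $w$ vanishing at $r=0$ one has $\|(w/r)[t]\|^2_{\dot H^1\times L^2}=4\pi\|\pr w(\cdot,t)\|^2_{L^2(0,\infty)}$. Taking $w=\til u$ and $w=u-\til u$ proves (iii).
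\end{proof}

\end{document}
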